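# A short proof of the nonstandard invariance principle for Young towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lima, Matheus and Melbourne showed that, on Young towers, central limit theorems with normalisation $\sqrt{n\log n}$ imply the corresponding weak invariance principle. We prove their theorem in full by comparing block sums with an ordinary random walk. The proof uses no tail asymptotics, truncation or martingales.

## 1. Introduction

Put $a_n=\sqrt{n\log n}$. A weak invariance principle (WIP) with this normalisation was proved for intermittent maps in [DM] and for billiards with cusps in [BCD]. For the Bunimovich stadium, Bálint and Gouëzel [BG] proved the central limit theorem (CLT). Lima, Matheus and Melbourne [LMM, Theorem 4.2] then gave a general theorem that passes from the CLT to the WIP, and deduced the WIP for the stadium. Related results treat non-Gaussian stable limits for Gibbs–Markov maps [KPZ] and $\varphi$-mixing sequences of finite variance [P].

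The proof in [LMM], the only one I know, has four parts.

1. A converse inducing theorem [MV] and Gouëzel's characterisation of limit laws for Gibbs–Markov maps [G] are used to turn the assumed CLTs into tail asymptotics.
2. The tails give a WIP on the base of the tower. This uses truncation, an $n$-dependent martingale decomposition, fourth moments, time reversal and McLeish's theorem for martingale arrays.
3. A second martingale decomposition, imported from [BG], handles a remainder term.
4. An inducing theorem, based on Zweimüller's change-of-measure theorem, lifts the WIP to the tower. The tails control the excursions.

**What is new.** We give a proof that never passes through tails. It rests on one choice of scale. Cut time on the base into blocks of length $\delta a_n$, and delete a gap of order $\log n$ from each block. By exponential mixing, the remaining block sums are essentially independent. By the ergodic theorem each gap contributes $o(\log n)$ in $L^1$, so all the gaps together contribute
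$$\frac{n}{\delta a_n}\,o(\log n)=\frac{o(a_n)}{\delta}.$$
If $\delta\to0$ slowly, both this error and the block length are $o(a_n)$. The process at the ends of blocks is then a random walk, for which the CLT implies the WIP. Moreover, a bounded observable has no time to accumulate a large sum inside a block.

Beyond elementary probability, the proof uses only the ergodic theorem and two standard properties of Young towers, (M) and (C) below. It also shows that the theorem's decomposition hypothesis can be replaced by a CLT for the induced observable (Remark 1).

The individual tools are classical. Blocks and gaps are due to Bernstein [Be], and appear together with truncation in [BCD]. Approximation by functions of finitely many symbols goes back to Ibragimov [I]; see [MN] for towers. Lemma 1 is due to Skorokhod [S]. The time change in Lemma 4 is the usual one [MT, LMM].

## 2. Setting and statement

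### The base

Let $F$ be an ergodic measure-preserving map of a metric probability space $(Z,d,P)$, with a full-branch Gibbs–Markov quotient. Let $\xi_i(z)$ be the element of the countable Markov partition that contains $F^iz$, and put
$$\operatorname{sep}(z,z')=\inf\{i\ge0:\xi_i(z)\ne\xi_i(z')\}.$$
Thus each partition element of the quotient is mapped bijectively onto the whole quotient. The logarithm of the Jacobian is uniformly Lipschitz on partition elements for the metric $\theta^{\operatorname{sep}}$, where $0<\theta<1$.

We write $E$ and $\|\cdot\|_p$ for expectation and norms under $P$, and $S_n\phi=\sum_{i<n}\phi\circ F^i$. As in [LMM], $Z$ is the base of a Young tower [Y]. We need only that the following hold for some $C>0$ and $\gamma\in[\theta,1)$.

**(M)** If $\alpha=\alpha(\xi_0,\dots,\xi_i)$ and $\beta=\beta(\xi_{i+j},\xi_{i+j+1},\dots)$ are integrable and $j\ge1$, then
$$|E(\alpha\beta)-E\alpha\,E\beta|\le C\gamma^j\,E|\alpha|\,E|\beta|.$$

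**(C)** If $\operatorname{sep}(z,z')>2j$, then $d(F^jz,F^jz')\le C\gamma^j$.

Property (M) is the standard exponential mixing of Gibbs–Markov maps [AD]. It is a form of the spectral gap of the transfer operator $\mathcal L$. For a cylinder $A$ of length $i+1$, the function $\mathcal L^{i+1}1_A$ has Lipschitz norm $O(P(A))$, so $\|\mathcal L^{i+j}1_A-P(A)\|_\infty\le C\gamma^jP(A)$.

Property (C) comes from the remaining tower axioms, which [LMM] assume by reference to [BG]. Join $z$ to $z'$ by a stable leaf and an unstable leaf. Then use forward contraction along the first and backward contraction along the second [Y, (P3), (P4)(a)].

### Towers

A *height* is an integrable function $\rho:Z\to\{1,2,\dots\}$ that depends only on $\xi_0$. Write $\bar\rho=E\rho$. The tower
$$Z^\rho=\{(z,\ell):0\le \ell<\rho(z)\}$$
carries the map $f_\rho(z,\ell)=(z,\ell+1)$, where $(z,\rho(z))$ is identified with $(Fz,0)$. This map preserves $\mu_\rho=(P\times\text{counting})/\bar\rho$. For $w:Z^\rho\to\mathbb R$, put
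$$\Sigma_nw=\sum_{i<n}w\circ f_\rho^i,\qquad w_\rho(z)=\sum_{\ell<\rho(z)}w(z,\ell).$$
Call $w$ *piecewise constant* if it depends only on $(\xi_0(z),\ell)$.

Let $W$ be standard Brownian motion, and let $w$ be integrable with mean $\bar w$. Then $w$ satisfies the *nonstandard CLT* with variance $\sigma^2$ if $\Sigma_n(w-\bar w)/a_n\Rightarrow N(0,\sigma^2)$ under $\mu_\rho$. It satisfies the *nonstandard WIP* if the polygonal path with value $\Sigma_i(w-\bar w)/a_n$ at time $i/n$ converges weakly to $\sigma W$ in $C[0,1]$. The *standard CLT* has $\sqrt n$ in place of $a_n$.

Fix a height $\tau$ with exponential tails, and let $\Delta=Z^\tau$. Let $R:\Delta\to\{1,2,\dots\}$ be integrable and piecewise constant. Put $r=R_\tau$ and $\Gamma=Z^r$, so that $\bar r=\bar R\bar\tau$.

Let $v:\Gamma\to\mathbb R$ have mean zero and be *dynamically Hölder*. This means that $v$ is bounded and
$$|v(z,\ell)-v(z',\ell)|\le C\big(d(z,z')+\theta^{\operatorname{sep}(z,z')}\big)\quad\text{whenever }\xi_0(z)=\xi_0(z').$$
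Cut the column of $\Gamma$ over $z$ into consecutive segments of lengths $R(z,0),\dots,R(z,\tau(z)-1)$. Let $V(z,i)$ be the sum of $v$ over segment $i$. This defines an integrable function $V$ on $\Delta$, with $V_\tau=v_r$.

**Theorem** ([LMM, Theorem 4.2]). *Suppose that $V=K+H$, where $K$ is piecewise constant and $H\in L^q(\Delta)$ for some $q>2$.*

*(a) If $R$ and $K$ satisfy nonstandard CLTs with variances $\sigma_R^2$ and $\sigma_K^2$, then $v$ satisfies the nonstandard WIP with variance $\sigma_K^2/\bar R$.*

*(b) If $K=0$, then $v$ satisfies the standard CLT with some variance $\tilde\sigma^2\ge0$.*

In [LMM] the variances in (a) are assumed positive. We do not need this.

**Conventions.** Step processes converge in the Skorokhod space $D[0,1]$. Since $v$ is bounded, it suffices in (a) to treat the step process $\Sigma_{\lfloor nt\rfloor}v/a_n$.

Under $\mu_\rho$, the coordinate $z$ has law $P_\rho=\rho P/\bar\rho$. This measure is equivalent to $P$. Hence the symbols $o_P$ and $O_P$ (small, and bounded, in probability) mean the same under $P$, $P_\rho$ and $\mu_\rho$ for functions of $z$.

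## 3. Four lemmas

**Lemma 1** (Skorokhod). *For each $n$, let $(T_i)_{i\ge0}$ be a random walk from $0$ with i.i.d. steps, whose law may depend on $n$. Suppose that $m=m_n\to\infty$ and $T_m\Rightarrow N(0,\sigma^2)$, where $\sigma\ge0$. Then $T_{\lfloor mt\rfloor}\Rightarrow\sigma W$.*

*Proof.* Let $\chi_n$ be the characteristic function of one step. Then $\chi_n(x)^m\to e^{-\sigma^2x^2/2}$ locally uniformly, so the continuous logarithm satisfies $m\log\chi_n(x)\to-\sigma^2x^2/2$. Hence $T_{i_n}\Rightarrow N(0,t\sigma^2)$ whenever $i_n/m\to t$. Since the increments are independent, the finite-dimensional distributions converge.

The same fact and Etemadi's inequality [Bi2, Theorem 22.5] give
$$\begin{aligned}\limsup_n\Pr\Big(\max_{i\le\delta m+1}|T_i|\ge3\varepsilon\Big)&\le3\limsup_n\max_{i\le\delta m+1}\Pr(|T_i|\ge\varepsilon)\\&\le3\Pr\big(|N(0,\delta\sigma^2)|\ge\varepsilon\big).\end{aligned}$$
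This is $o(\delta)$ as $\delta\to0$. Summing over $\lceil1/\delta\rceil$ intervals of length $\delta$ verifies the modulus-of-continuity criterion for tightness [Bi1, Theorem 15.5]. ∎

For $\phi\in L^1(Z)$, put $\phi^{(j)}=E(\phi\circ F^j\mid\xi_0,\dots,\xi_{2j})$. Call $\phi$ *regular* if
$$\|\phi\circ F^j-\phi^{(j)}\|_1=O(\gamma^j).$$
The regular functions form a vector space that contains every integrable function of $\xi_0$.

**Lemma 2.** *If $h$ is regular, $Eh=0$ and $h\in L^p$ for some $p>2$, then $E(S_nh)^2/n$ has a finite limit. In particular, $S_nh=O_P(\sqrt n)$.*

*Proof.* The error $e_j=h\circ F^j-h^{(j)}$ decays exponentially in $L^1$ and is bounded in $L^p$. By Hölder's inequality it decays exponentially in $L^2$. For $i\ge1$ and $j=\lfloor i/3\rfloor$, invariance and (M) give
$$E(h\cdot h\circ F^i)=E(h^{(j)}\cdot h^{(j)}\circ F^i)+O(\|e_j\|_2)=O(\gamma^{i/3}+\|e_j\|_2).$$
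So the covariances are absolutely summable, which proves the claim. ∎

### Blocks

From now on $j=\lceil c\log n\rceil$, where $c$ is fixed so large that $n\gamma^j\to0$. The *gap length* is $k=3j$. The *block length* $b=b_n$ will be chosen later, subject to $2k\le b=o(n)$ for large $n$. The number of blocks is $m=\lfloor n/b\rfloor+1$, so that $n<mb\sim n$.

Given $L=L_n$ with $1\le L\le b-k$, the sum of $\phi$ over the last $L$ times of block $i$ is
$$Y_i=S_L\phi\circ F^{ib-L},\qquad 1\le i\le m.$$
Let $Y_1',\dots,Y_m'$ be independent, each with the law of $S_L\phi$ under $P$.

**Lemma 3.** *Let $\phi$ be regular, $c_n\ge1$ and $\sigma\ge0$. The following are equivalent.*

*(i) $c_n^{-1}\sum_{i\le m}Y_i'\Rightarrow N(0,\sigma^2)$.*

*(ii) $c_n^{-1}\sum_{i\le m}Y_i\Rightarrow N(0,\sigma^2)$ under $P_\rho$ for some height $\rho$.*

*(iii) $c_n^{-1}\sum_{i\le mt}Y_i\Rightarrow\sigma W$ under $P_\rho$ for every height $\rho$.*

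*Proof.* Fix a height $\rho$. We pass from $(Y_i)$ under $P_\rho$ to $(Y_i')$ by three replacements.

First, replace $Y_i$ by $\tilde Y_i=S_L\phi^{(j)}\circ F^{ib-L-j}$. By regularity,
$$E\sum_{i\le m}|Y_i-\tilde Y_i|=O(n\gamma^j)\to0.\tag{1}$$

Second, $\tilde Y_i$ depends only on the $\xi_s$ with $(i-1)b+2j\le s\le ib+j$, and $\rho$ depends only on $\xi_0$. Let $A$ be an event determined by $\tilde Y_1,\dots,\tilde Y_{i-1}$, and let $B$ be an event determined by $\tilde Y_i$. Applying (M) to $\rho1_A$ and $1_B$ gives
$$|P_\rho(A\cap B)-P_\rho(A)P(B)|\le C\gamma^jP_\rho(A)P(B).$$
Sum over the countably many values of these variables and use induction on $i$. The law of $(\tilde Y_i)_{i\le m}$ under $P_\rho$ is then within $Cm\gamma^j\to0$, in total variation, of the law of $(\tilde Y_i')_{i\le m}$. Here we take $(Y_i',\tilde Y_i')$ to be independent copies of the pair $(Y_1,\tilde Y_1)$ under $P$.

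Third, replace $\tilde Y_i'$ by $Y_i'$. The error again satisfies (1).

None of these replacements affects convergence in distribution of the normalised partial-sum process or of its endpoint. So (ii) implies (i), and by Lemma 1, (i) implies (iii). Clearly (iii) implies (ii). ∎

### Time change

For $(z,\ell)\in Z^\rho$, define the number $N_s$ of returns to the base by time $s$ through
$$S_{N_s}\rho(z)\le \ell+s<S_{N_s+1}\rho(z).$$
Then $N_s\le s$, and $f_\rho^s(z,\ell)$ lies over $F^{N_s}z$. By the ergodic theorem, $N_s/s\to1/\bar\rho$ almost surely. For any observable $w$ on $Z^\rho$,
$$\Sigma_sw=S_{N_s}w_\rho+Q\circ f_\rho^s-Q,\qquad\text{where } Q(z,\ell)=\sum_{i<\ell}w(z,i).\tag{2}$$
Since $\mu_\rho$ is invariant, $Q\circ f_\rho^s-Q=O_P(1)$.

For $\phi$ on $Z$, define the process at the ends of blocks and the largest absolute block sum:
$$B_n\phi(t)=S_{b\lfloor mt\rfloor}\phi,\qquad M_n\phi=\max_{0\le i<m}S_b|\phi|\circ F^{ib}.$$

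**Lemma 4.** *If $B_n\phi/c_n\Rightarrow\sigma W$ under $P_\rho$ and $M_n\phi=o_P(c_n)$, then $S_{N_{\lfloor nt\rfloor}}\phi/c_n\Rightarrow\bar\rho^{-1/2}\sigma W$ under $\mu_\rho$.*

*Proof.* The nondecreasing maps $\lambda_n(t)=N_{\lfloor nt\rfloor}/(mb)$ take $[0,1]$ into $[0,1)$. Almost surely they converge uniformly to the deterministic map $t/\bar\rho$. By the continuous mapping theorem [Bi1, §17], $(B_n\phi)\circ\lambda_n/c_n\Rightarrow\sigma W(\cdot/\bar\rho)$. Finally,
$$|S_{N_{\lfloor nt\rfloor}}\phi-B_n\phi(\lambda_n(t))|\le M_n\phi\quad\text{for all }t\in[0,1].\qquad∎$$

## 4. Proof of the theorem

Put $u=v_r=V_\tau$. Then $Eu=0$ and $|u|\le\|v\|_\infty r$. We begin with two observations.

*The function $u$ is regular.* If $\operatorname{sep}(z,z')>2j$, then (C) and the Hölder condition give
$$|u(F^jz)-u(F^jz')|\le C'\gamma^j\,r(F^jz).$$
Averaging over $z'$ in the cylinder of $z$, and then over $z$, gives $\|u\circ F^j-u^{(j)}\|_1\le C'\bar r\gamma^j$. This holds for every $j\ge0$.

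*The function $H_\tau$ lies in $L^p$ for $2<p<q$.* Indeed, $|H_\tau|\le\tau\cdot\big((|H|^q)_\tau\big)^{1/q}$. The first factor has all moments and the second lies in $L^q$.

In both parts we split each block into its gap and the rest. With $L=b-k$,
$$B_n\phi(t)=\sum_{i\le mt}X_i+\sum_{i\le mt}Y_i,\qquad\text{where } X_i=S_k\phi\circ F^{(i-1)b}.\tag{3}$$

### Part (a)

**Step 1: the CLTs pass to the base.** Let $G$ be $K-\bar K$ or $R-\bar R$, and let $\sigma_G^2$ be its CLT variance. Put $s=\lfloor n\bar\tau\rfloor$ and $D=\lceil n^{1/2}(\log n)^{1/4}\rceil$.

Lemma 2, applied to $\tau-\bar\tau$, gives $S_{n\pm D}\tau=s\pm D\bar\tau+O_P(\sqrt n)$. So on $\Delta$ we have $n-D\le N_s<n+D$ with probability tending to one. On this event,
$$|S_{N_s}G_\tau-S_nG_\tau|\le S_{2D}|G_\tau|\circ F^{n-D}.$$
The right side has $P$-mean $O(D)=o(a_n)$. By (2), it follows that $S_nG_\tau=\Sigma_sG+o_P(a_n)$. Since $a_s\sim\bar\tau^{1/2}a_n$, we get $S_nG_\tau/a_n\Rightarrow N(0,\bar\tau\sigma_G^2)$ under $P_\tau$.

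Now write
$$u=(K-\bar K)_\tau+(H_\tau+\bar K\tau),\qquad r-\bar r=(R-\bar R)_\tau+\bar R(\tau-\bar\tau).$$
In each identity, the second summand lies in $L^p$ and is a difference of regular functions of mean zero. By Lemma 2 its Birkhoff sums are $O_P(\sqrt n)$. Hence, under $P_\tau$,
$$\frac{S_nu}{a_n}\Rightarrow N(0,\bar\tau\sigma_K^2),\qquad\frac{S_n(r-\bar r)}{a_n}\Rightarrow N(0,\bar\tau\sigma_R^2).\tag{4}$$

**Step 2: choice of blocks.** Let $\phi$ be $u$ or $r-\bar r$. By the $L^1$ ergodic theorem, $\|S_k\phi\|_1=o(k)=o(\log n)$. Choose $\delta_n\to0$, with $\delta_n\ge1/\log n$, such that $\|S_k\phi\|_1\le\delta_n^2\log n$ for both functions. Take
$$b=\lceil\delta_na_n\rceil.$$
Then $2k\le b=o(a_n)$ for large $n$, and
$$E\sum_{i\le m}|X_i|\le\frac{2n}{\delta_na_n}\,\delta_n^2\log n=2\delta_na_n=o(a_n).$$
So the gaps in (3) contribute $o_P(a_n)$, uniformly in $t$.

Since $B_n\phi(1)=S_{mb}\phi$ and $a_{mb}\sim a_n$, (4) gives condition (ii) of Lemma 3 with $\rho=\tau$ and $c_n=a_n$. Condition (iii) with $\rho=r$ then shows that, under $P_r$,
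$$\frac{B_nu}{a_n}\Rightarrow\bar\tau^{1/2}\sigma_KW,\qquad\frac{B_n(r-\bar r)}{a_n}\Rightarrow\bar\tau^{1/2}\sigma_RW.\tag{5}$$

**Step 3: inside the blocks.** The second limit in (5) is continuous, so the largest jump of $B_n(r-\bar r)$ is $o_P(a_n)$. These jumps are the numbers $S_br\circ F^{ib}-b\bar r$. As $r$ is positive and $b=o(a_n)$,
$$M_nr\le b\bar r+o_P(a_n)=o_P(a_n).$$
Apply (2) to $v$ on $\Gamma$. Both $|u(z)|$ and $|Q(z,\ell)|$ are at most $\|v\|_\infty r(z)$, and $N_s<mb$ for $s\le n$. Therefore
$$M_nu\le\|v\|_\infty M_nr\qquad\text{and}\qquad\max_{0\le s\le n}|Q\circ f_r^s|\le\|v\|_\infty M_nr,$$
and both quantities are $o_P(a_n)$. By (2), (5) and Lemma 4, under $\mu_r$,
$$\frac{\Sigma_{\lfloor nt\rfloor}v}{a_n}\Rightarrow(\bar\tau/\bar r)^{1/2}\sigma_KW=\bar R^{-1/2}\sigma_KW.\qquad∎$$

### Part (b)

Here $u=H_\tau\in L^p$, so $E(S_nu)^2/n\to\sigma^2$ for some $\sigma\ge0$, by Lemma 2. Take $\phi=u$, $c_n=\sqrt n$ and $b=k^2$. Since $b=O(\log^2n)$ and $p>2$, the triangle inequality gives
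$$m\,E(S_b|u|)^p\le mb^p\|u\|_p^p=o(n^{p/2}).\tag{6}$$
The left side bounds $E(M_nu)^p$, so $M_nu=o_P(\sqrt n)$. We now use Lemma 3 twice.

With $L=b-k$, the variance of $n^{-1/2}\sum_{i\le m}Y_i'$ tends to $\sigma^2$, and (6) is Lyapunov's condition. So (i) holds by Lyapunov's CLT, or by Chebyshev's inequality if $\sigma=0$. Hence $n^{-1/2}\sum_{i\le mt}Y_i\Rightarrow\sigma W$ under $P_r$.

With $L=k$, the corresponding variance is $O(mk/n)=O(1/k)$, so (i) holds with limit $0$. For this $L$, the sequence $(Y_i)$ has the same law under $P$ as the gap sums $(X_i)$. Condition (iii) with $\rho=1$ therefore gives $\sup_t|\sum_{i\le mt}X_i|=o_P(\sqrt n)$.

By (3), $B_nu/\sqrt n\Rightarrow\sigma W$ under $P_r$. Lemma 4 at $t=1$, together with (2), gives $\Sigma_nv/\sqrt n\Rightarrow N(0,\sigma^2/\bar r)$ under $\mu_r$. ∎

## 5. Remarks

**Remark 1 (the decomposition is not needed).** In part (a), the decomposition $V=K+H$ served only to prove the first limit in (4). The argument for $G$ in Step 1 applies to any integrable function of mean zero on $\Delta$, and so to $V$ itself. We have therefore also proved the following.

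*Let $v$ be dynamically Hölder with mean zero. If $R$ and $V$ satisfy nonstandard CLTs, the latter with variance $\sigma_V^2$, then $v$ satisfies the nonstandard WIP with variance $\sigma_V^2/\bar R$.*

**Remark 2 (the CLT does not determine the tails).** Lemma 4.1 of [LMM] states that a nonstandard CLT for $K$ with $\sigma_K>0$ implies $P(|K_\tau|>x)\sim\bar\tau\sigma_K^2x^{-2}$. This needs an extra assumption.

For example, let $F$ be a Bernoulli shift, let $\tau=1$, and let $K=R$ have the distribution
$$P(R=2^{i^2})=\kappa\, i\,4^{-i^2},\qquad i\ge1,$$
where $\kappa$ is the normalising constant. Then $E(R^2;R\le x)\sim\kappa\log x/(2\log2)$. By the classical criterion for i.i.d. sums [F, §XVII.5], $R$ satisfies the nonstandard CLT with variance $\kappa/(4\log2)$. But $x^2P(R\ge x)\ge\kappa i$ at $x=2^{i^2}$, so the tail is not even $O(x^{-2})$.

The proof above uses no such tail estimate, and so establishes the theorem as stated in these cases too.
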